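\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\sB}{\mathscr{B}}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Monodromy of stratified braid groups: a short proof]{A short proof of the monodromy theorem for stratified braid groups}
\author{Claude}
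\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider squarefree polynomials with at least two critical points, of prescribed multiplicities. Salter proved that a braid of the roots and critical points is traced out by a loop of such polynomials exactly when it preserves the winding numbers defined by $df/f$. We give a short, self-contained proof. The main step classifies systems of arcs up to an elementary move, by constructing a transitive action of $\Z^n$ on the equivalence classes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a partition $\kappa=k_1\ge\dots\ge k_p$ of $n-1$. The \emph{equicritical stratum} $\Poly_n(\C)[\kappa]$ consists of the monic squarefree polynomials of degree $n$ whose derivative has $p$ distinct zeros, of orders $k_1,\dots,k_p$. Its fundamental group $\sB_n[\kappa]$ is the \emph{stratified braid group} of \cite{S1}. Along a loop in the stratum, the $n$ roots and $p$ critical points describe a braid, and this defines the monodromy homomorphism $\rho\colon\sB_n[\kappa]\to B_{n+p}$.

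The differential $df/f$ assigns an integer winding number $\psi(\alpha)$ to each arc $\alpha$ joining a root to $\infty$. The braids that respect the types of the marked points and preserve $\psi$ form the \emph{framed braid group} $B_\kappa[\psi]$; see Section~\ref{sec:framed}. We give a new proof of the main theorem of \cite{S2}.

\begin{maintheorem}[Salter]\label{thm:A}
Let $n\ge3$, and let $\kappa$ be any partition of $n-1$ into $p\ge2$ parts. Then the image of $\rho\colon\sB_n[\kappa]\to B_{n+p}$ is $B_\kappa[\psi]$, and this group is finitely generated.
\end{maintheorem}

The difficulty lies in a statement about arcs. A \emph{root marking} is a system of disjoint arcs, one from each root to $\infty$. A \emph{balanced move} sweeps one of these arcs across a critical point, of order $k$ say, together with $k$ roots. Such a move preserves winding numbers, and we show that it has no other invariants.

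\begin{maintheorem}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, two root markings are related by a sequence of balanced moves if and only if their arcs have the same winding number at every root.
\end{maintheorem}

\para{Context: the original proof}
To our knowledge, the only earlier proof of Theorem~\ref{thm:A} is the one in \cite{S2}. It has two halves. The first shows that a graph of \emph{admissible} root markings, those with all winding numbers zero, is connected \cite[Section 3]{S2}. This takes an induction over relative arc graphs, which are treated in three regimes using an auxiliary graph of envelopes, the Putman trick, and two inductions on intersection number. The second half realizes vertex stabilizers and edges by cut-and-paste deformations of translation surfaces \cite[Sections 4 and 5]{S2}.

We keep Salter's root markings and his plan of checking a vertex stabilizer and the edges of a connected graph. His two ways of adjusting a winding number, sliding across a marked point and repositioning the end at $\infty$, are also our basic tools \cite[Lemmas 2.5 and 3.5]{S2}. Both halves of the argument are replaced, and no result of \cite{S1} or \cite{S2} is assumed.

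\para{Context: related work}
Theorem~\ref{thm:A} is a genus-zero counterpart of the theorem of Calderon--Salter \cite{CS} on strata of abelian differentials. Huxford--Salter \cite{HS} showed that $\rho$ is not injective when $p=2$. They use the critical points and a constant of integration as coordinates, and study the polynomial with derivative $nz^{k}(z-1)^{n-1-k}$. We borrow both devices in Section~\ref{sec:radial}. Up to affine changes of variable, an equicritical stratum is a fiber of the residue map studied in \cite{GT,CMST}. The operators $t_i$ below were suggested by the idea of carrying one residue around the origin, but we use no results about that map.

\para{Approach}
Instead of staying among admissible markings, we work with all markings modulo balanced moves. Raising the winding number of the $i^{th}$ arc by one turns out to be a well-defined permutation $t_i$ of the equivalence classes, and the $t_i$ commute. Any two markings can be joined by changing one arc at a time, so the resulting action of $\Z^n$ is transitive. Theorem~\ref{thm:B} follows at once, without any count of intersections. On the polynomial side we use only markings of the form $f^{-1}(\text{ray})$. Explicit loops near $z^n-1$ give the stabilizer of such a marking, and one polynomial for each part of $\kappa$ gives the balanced moves.

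\para{Outline}
Section~\ref{sec:framed} sets up winding numbers and proves the easy containment in Theorem~\ref{thm:A}. Section~\ref{sec:markings} proves Theorem~\ref{thm:B}. Section~\ref{sec:radial} constructs elements of the monodromy group, and Section~\ref{sec:proof} proves Theorem~\ref{thm:A}.

\section{Winding numbers and the framed braid group}\label{sec:framed}

\subsection{Conventions}
Throughout, $n\ge 3$ and $p\ge2$, so that
\begin{equation}\label{eq:k}
1\le k_j\le n-2\qquad\text{for all }j.
\end{equation}
A polynomial $f$ in the stratum marks $\CP^1$ at its roots $z_1,\dots,z_n$, at its critical points $w_1,\dots,w_p$ (where $w_j$ has order $k_j$), and at $\infty$. An \emph{arc at $z_i$} is an embedded path, oriented from $z_i$ to $\infty$, that meets no other marked point. Isotopies fix the marked points, but not tangent directions there. Arcs are \emph{disjoint} if they meet only at endpoints. Two disjoint arcs at the same root form a circle, and we call the two complementary open disks its \emph{sides}. The \emph{weight} of a side $D$ is
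\[
\wt(D)=\sum_{w_j\in D}k_j-\#\{l: z_l\in D\}.
\]

By isotopy extension, a path in the stratum transports isotopy classes of arcs from one polynomial to another. Likewise, once a basepoint $f_0$ is chosen, $B_{n+p}$ surjects onto the group of isotopy classes of orientation-preserving homeomorphisms of $\CP^1$ that fix $\infty$ and permute the other marked points. The kernel is generated by the full twist \cite[Chapter 9]{FM}. We multiply braids so that they act on the left. Let $B_\kappa\le B_{n+p}$ be the subgroup taking roots to roots and critical points to critical points of the same order, and put
\[
\Gamma=\rho(\sB_n[\kappa])\le B_\kappa .
\]

\subsection{Winding numbers}
A smooth arc $\alpha$ is \emph{horizontal} where $\dot\alpha\, f'(\alpha)/f(\alpha)$ is a positive real number. Every arc is isotopic to one that is horizontal near both ends. For such an arc, $2\pi\psi_f(\alpha)$ is defined as the total change in the argument of $\dot\alpha\, f'(\alpha)/f(\alpha)$. This is the function $\psi_T$ of \cite[Definition 4.4]{S2}, up to an overall sign that depends on orientation conventions and does not affect its stabilizer.

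\begin{lemma}\label{lem:winding}
The integer $\psi_f(\alpha)$ depends only on the isotopy class of $\alpha$. Moreover:
\begin{enumerate}
\item It is unchanged by transport along a path in the stratum.
\item If $\alpha,\beta$ are disjoint arcs at the same root, and $D$ is the side lying to the left of $\alpha$, then $\psi_f(\beta)=\psi_f(\alpha)-\wt(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be an arc at $z_i$, and set
\[
h(z)=(z-z_i)\frac{f'(z)}{f(z)}=n\,\frac{\prod_j(z-w_j)^{k_j}}{\prod_{l\ne i}(z-z_l)},
\]
so that $h(z_i)=1$ and $h(\infty)=n$. We have
\[
\dot\alpha\,\frac{f'(\alpha)}{f(\alpha)}=h(\alpha)\cdot\frac{\dot\alpha}{\alpha-z_i}.
\]
The last factor is the tangent vector of $\log(\alpha-z_i)$. This is an embedded plane curve running from real part $-\infty$ to real part $+\infty$, whose direction tends to the positive real one at both ends. By Hopf's Umlaufsatz its total turning is zero. Hence $2\pi\psi_f(\alpha)$ is the change of argument along the path $h\circ\alpha$ from $1$ to $n$ in $\C^*$. This varies continuously with $f$ and $\alpha$, which gives isotopy invariance and (1). Statement (2) is the argument principle for $h$ on $D$.
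\end{proof}

\begin{definition}[Framed braid group]
Write $\psi=\psi_{f_0}$. The \emph{framed braid group} $B_\kappa[\psi]$ is the group of $g\in B_\kappa$ such that $\psi(g\alpha)=\psi(\alpha)$ for every arc $\alpha$.
\end{definition}

Lemma~\ref{lem:winding}(1), applied to loops, gives
\begin{equation}\label{eq:easy}
\Gamma\le B_\kappa[\psi].
\end{equation}
It also shows that transport along a path identifies the framed braid groups at its two ends. The stratum is connected (Lemma~\ref{lem:regular}), so we may choose $f_0$ as we please.

\section{Root markings and balanced moves}\label{sec:markings}

In this section we prove Theorem~\ref{thm:B}. The only property of $\psi$ that we use, besides isotopy invariance, is Lemma~\ref{lem:winding}(2).

\begin{definition}[Root marking]
A \emph{root marking} is a set $A=\{\alpha_1,\dots,\alpha_n\}$ of pairwise disjoint arcs, with $\alpha_i$ at $z_i$, considered up to isotopy. Put $\psi(A)=(\psi(\alpha_1),\dots,\psi(\alpha_n))\in\Z^n$, and call $A$ \emph{admissible} if $\psi(A)=0$. A \emph{replacement} for $\alpha_i$ is an arc $\beta$ at $z_i$ that is disjoint from every $\alpha_l$ with $l\ne i$. Substituting $\beta$ for $\alpha_i$ gives a marking $A[\beta]$.
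\end{definition}

\begin{definition}[Balanced move]
The markings $A$ and $A[\beta]$ differ by a \emph{balanced move of order $k$} if $\beta$ is also disjoint from $\alpha_i$, and one side of $\alpha_i\cup\beta$ contains exactly one critical point, of order $k$, and exactly $k$ roots. We write $\sim$ for the equivalence relation generated by balanced moves.
\end{definition}

In a balanced move, both sides of $\alpha_i\cup\beta$ have weight zero. Thus $A\sim A'$ implies $\psi(A)=\psi(A')$, and it remains to prove the converse.

\subsection{Changing one arc}
Fix $A$ and $i$, and cut $\CP^1$ along the arcs $\alpha_l$ with $l\ne i$. The result is a closed disk $P$ with $z_i$ and all the critical points in its interior. The point $\infty$ appears $n-1$ times on $\partial P$, and we call these copies \emph{corners}. Between consecutive corners, $\partial P$ runs along both banks of one cut and passes one root. The replacements for $\alpha_i$ are the arcs in $P$ from $z_i$ to a corner. There are two simple ways to modify such an arc $\beta$.

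\para{Turning}
Let $e$ be a homeomorphism of $P$, supported in a thin collar, that rotates $\partial P$ counterclockwise by one corner. The arc $e\beta$ is obtained by sliding the end of $\beta$ along $\partial P$ to the next corner. It can be drawn disjoint from $\beta$, so that the side to the left of $\beta$ contains one root and no critical point. Therefore
\begin{equation}\label{eq:turn}
\psi(e\beta)=\psi(\beta)+1.
\end{equation}

\para{Pushing}
Let $w$ be a critical point of order $k$. Since $P\setminus\beta$ is connected, there is a path from the left of $\beta$ to $w$. Pushing $\beta$ along it and across $w$ gives an arc $\beta'$ ending at the same corner. It can be drawn disjoint from $\beta$, with $w$ the only marked point between them. This \emph{left push} lowers $\psi$ by $k$. Symmetrically, there is always a \emph{right push} across $w$, which raises $\psi$ by $k$.

\begin{lemma}\label{lem:one}
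If $\beta$ and $\gamma$ are replacements for $\alpha_i$ with $\psi(\beta)=\psi(\gamma)$, then $A[\beta]\sim A[\gamma]$.
\end{lemma}

\begin{proof}
Let $\approx$ be the equivalence relation on arcs in $P$ generated by isotopy and by balanced moves of the $i^{th}$ arc. Such a move is a pair of disjoint arcs cutting off from $P$ one critical point, of order $k$, and $k$ consecutive corner-to-corner segments of $\partial P$. This description is invariant under $e$, so $\langle e\rangle$ acts on the set of $\approx$-classes. We claim that the action is transitive.

Let $\delta'$ be a left push of an arc $\delta$ across a critical point of order $k$. Slide the end of $\delta'$ counterclockwise, away from $\delta$, through $k$ corners. By \eqref{eq:k} it does not get back to $\delta$, and it adds $k$ roots to the region between the two arcs. Hence $\delta\approx e^k\delta'$. So a left push, and therefore also a right push, does not change the orbit of a class.

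Any arc can be turned until it ends at a given corner. Two arcs ending at the same corner are isotopic in $P$ once the critical points are forgotten. A generic such isotopy crosses the critical points one at a time, and each crossing is a push. This proves the claim.

Thus $\gamma\approx e^m\beta$ for some $m\in\Z$, and \eqref{eq:turn} gives $m=\psi(\gamma)-\psi(\beta)=0$.
\end{proof}

\subsection{Changing two arcs}
The next lemma says when there is room to adjust one arc without disturbing a change made to another.

\begin{lemma}\label{lem:room}
Let $l\ne i$, and let $\alpha_l'$ be a replacement for $\alpha_l$ that is disjoint from $\alpha_l$. Suppose that the side $D$ of $\alpha_l\cup\alpha_l'$ containing $z_i$ contains exactly $r$ roots, and some critical point of order $k\le r$. Then every integer is the winding number of some replacement for $\alpha_i$ that is disjoint from $\alpha_l'$.
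\end{lemma}

\begin{proof}
The $r$ arcs of $A$ at the roots in $D$ run inside $D$. Cut $\overline D$ along the $r-1$ of them other than $\alpha_i$. This gives a disk with $r$ corners in a row, consecutive corners being separated by a single cut. Every arc in this disk from $z_i$ to a corner is a replacement for $\alpha_i$ disjoint from $\alpha_l'$.

Take an arc ending at the first corner, and slide its end to each of the others in turn. As in \eqref{eq:turn}, the winding numbers obtained are $r$ consecutive integers, so they cover every residue modulo $k$. Within the same disk, pushes across the given critical point change the winding number by any multiple of $k$.
\end{proof}

For a marking $A$ and $d\in\Z$, define $t_i^d(A)$ to be the $\sim$-class of $A[\beta]$, where $\beta$ is any replacement for $\alpha_i$ with $\psi(\beta)=\psi(\alpha_i)+d$. Such a $\beta$ exists by \eqref{eq:turn}, and the choice does not matter by Lemma~\ref{lem:one}.

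\begin{lemma}\label{lem:action}
The class $t_i^d(A)$ depends only on the class of $A$. Thus $t_i=t_i^1$ is a permutation of the set of classes, with $d^{th}$ power $t_i^d$. The permutations $t_1,\dots,t_n$ commute.
\end{lemma}

\begin{proof}
Let $A'=A[\alpha_l']$ differ from $A$ by a balanced move. If $l=i$, then $t_i^d(A)=t_i^d(A')$ directly from the definition. Suppose $l\ne i$. The side of $\alpha_l\cup\alpha_l'$ containing $z_i$ has $r\ge1$ roots and weight zero, so it contains a critical point of order at most $r$. Lemma~\ref{lem:room} gives a replacement $\beta$ for $\alpha_i$, disjoint from $\alpha_l'$, with $\psi(\beta)=\psi(\alpha_i)+d$. The markings $A[\beta]$ and $A'[\beta]$ still differ by the balanced move from $\alpha_l$ to $\alpha_l'$. Hence $t_i^d(A)=t_i^d(A')$. The identities $t_i^dt_i^{d'}=t_i^{d+d'}$ and $t_i^0=\mathrm{id}$ are now clear.

For commutativity, fix $A$ and $i\ne l$. The arcs of $A$ approach $\infty$ in a counterclockwise cyclic order. Since $n\ge3$, the arcs $\alpha_i$ and $\alpha_l$ cannot each be the successor of the other. By symmetry, assume that $\alpha_i$ is not the successor of $\alpha_l$. Let $\alpha_l'$ be the result of turning $\alpha_l$ once, so that $\psi(\alpha_l')=\psi(\alpha_l)+1$. One side of $\alpha_l\cup\alpha_l'$ contains only the root of the successor of $\alpha_l$. The other side contains the remaining $n-2$ roots, including $z_i$, and all the critical points. By \eqref{eq:k}, Lemma~\ref{lem:room} applies. It gives a replacement $\beta$ for $\alpha_i$, disjoint from $\alpha_l'$, with $\psi(\beta)=\psi(\alpha_i)+1$. The marking $A[\alpha_l'][\beta]=A[\beta][\alpha_l']$ represents both $t_it_l(A)$ and $t_lt_i(A)$.
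\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Any two markings $A,A'$ are joined by a chain of markings in which each step replaces at most one arc. To see this, add arcs from the critical points so as to complete $A$ and $A'$ to systems $S,S'$ of $n+p$ disjoint arcs. Both systems cut the sphere into a disk, so $S'=gS$ for some $g\in B_{n+p}$. The group $B_{n+p}$ is generated by the standard half-twists, which exchange the finite endpoints of two neighboring arcs of $S$. If $\sigma$ is one of these or its inverse, then $\sigma S$ and $S$ differ, as sets, in a single arc. Write $g=\sigma_1\cdots\sigma_m$ as a product of such elements. Then consecutive terms of
\[
S,\quad \sigma_1S,\quad \sigma_1\sigma_2S,\quad\dots,\quad gS=S'
\]
differ in a single arc. Discarding the arcs from the critical points gives the chain.

Each step of the chain changes the $\sim$-class by a power of some $t_i$. By Lemma~\ref{lem:action}, the class of $A'$ is therefore $t_1^{d_1}\cdots t_n^{d_n}(A)$ for some integers $d_i$. Comparing winding numbers gives $(d_1,\dots,d_n)=\psi(A')-\psi(A)$. So $\psi(A)=\psi(A')$ implies $A\sim A'$. \qed

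\section{Polynomials and radial markings}\label{sec:radial}

\subsection{Radial markings}
For $w=(w_1,\dots,w_p)\in\C^p$, put
\[
F_w(z)=n\int_0^z\prod_{j=1}^p(u-w_j)^{k_j}\,du .
\]
The stratum consists of the polynomials $F_w-c$, where the $w_j$ are distinct and $c$ is not a critical value of $F_w$.

Call $(f,\zeta)$ a \emph{regular pair} if $f$ is in the stratum, $|\zeta|=1$, and the closed ray $L_\zeta=\zeta\cdot[0,\infty)$ contains no critical value of $f$. Every $f$ in the stratum belongs to such a pair. For a regular pair, the $n$ components of $f^{-1}(L_\zeta)$ form a root marking $A(f,\zeta)$ for $f$. Its arcs are horizontal everywhere, so it is admissible. Along a path of regular pairs these markings vary by isotopy, and so are transported to one another.

\begin{lemma}\label{lem:regular}
The space of regular pairs is path-connected. In particular, so is the stratum.
\end{lemma}

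\begin{proof}
Join two regular pairs by any path $(F_{w(t)}-c(t),\zeta(t))$ along which the $w_j(t)$ stay distinct and $|\zeta(t)|=1$. The deformation $(f,\zeta)\mapsto(f-s\zeta,\zeta)$, for $s\ge0$, keeps regular pairs regular. The critical values along the path are bounded, so for large $s$ it makes every pair on the path regular.
\end{proof}

\subsection{The stabilizer of a radial marking}
Let $\disk=\{|z|\le 1/4\}$. For all $w\in\disk^p$ and $z\in\disk$,
\begin{equation}\label{eq:small}
|F_w(z)|\le n\cdot\tfrac14\cdot\left(\tfrac12\right)^{n-1}<1 .
\end{equation}
Thus for $|\zeta|=1$, the polynomial $F_w-\zeta$ takes no value in $L_\zeta$ on $\disk$. In particular its roots lie outside $\disk$ and are simple, even when some of the $w_j$ coincide.

Choose $w^0$ with distinct entries in the interior of $\disk$, and take
\[
f_0=F_{w^0}-1,\qquad A_0=A(f_0,1).
\]
The marking $A_0$ is disjoint from $\disk$. Let $\Stab(A_0)\le B_\kappa$ be its stabilizer, whose elements may permute the arcs.

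\begin{lemma}\label{lem:stab}
The group $\Stab(A_0)$ is finitely generated and contained in $\Gamma$.
\end{lemma}

\begin{proof}
We exhibit three kinds of elements of $\Gamma\cap\Stab(A_0)$.

(i) The loop $\zeta^nf_0(z/\zeta)$, with $\zeta$ running around the unit circle, gives the full twist.

(ii) The loop of regular pairs $(F_{w^0}-\zeta,\zeta)$ gives a braid preserving $A_0$. The arcs of $A(F_{w^0}-\zeta,\zeta)$ tend to $\infty$ in the $n$ directions $\zeta^{1/n}$, so this braid advances each arc to the next.

(iii) Let $b\in B_\kappa$ be a braid that keeps the roots still and moves the critical points along a path $w(t)$ inside $\disk$. Then $F_{w(t)}-1$ is a loop in the stratum. Its roots describe a loop of configurations in $\C\setminus\disk$. By \eqref{eq:small}, the roots of $F_{sw(t)}-1$ contract this loop, through configurations in $\C\setminus\disk$, as $s$ decreases from $1$ to $0$. Hence the monodromy of $F_{w(t)}-1$ is $b$. These braids form a group isomorphic to a finite-index subgroup of $B_p$, which is finitely generated.

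It remains to see that these elements generate $\Stab(A_0)$. An element of $\Stab(A_0)$ preserves the cyclic order of the arcs. After multiplying it by a power of (ii), we can represent it by a homeomorphism fixing $A_0$ pointwise. Cutting along $A_0$ gives a closed disk in which the complement of $\disk$ is a collar with no marked points in its interior. So the homeomorphism is isotopic to one supported in $\disk$. The braid therefore agrees with one of type (iii), up to a power of (i).
\end{proof}

\subsection{Realizing a balanced move}

\begin{lemma}\label{lem:move}
For each $j$, there is $g_j\in\Gamma$ such that $A_0$ and $g_jA_0$ differ by a balanced move of order $k_j$.
\end{lemma}

\begin{proof}
Write $k=k_j$. First take $w_j=0$ and $w_m=1$ for all $m\ne j$. Then $F_w(0)=0$, while
\[
\mu:=F_w(1)=\pm n\int_0^1u^k(1-u)^{n-1-k}\,du
\]
is real and nonzero. So the real part of $F_w-\mu/2$ has one sign at $0$ and the opposite sign on a small closed disk $U$ around $1$. This persists when the $w_m$ with $m\ne j$ are moved slightly, to distinct points of $U$. Let $f=F_w-\mu/2$ for such a $w$.

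No critical value of $f$ is on the imaginary axis, so we have two admissible markings
\[
A^\pm=A(f,\pm\sqrt{-1})=\{\alpha_1^\pm,\dots,\alpha_n^\pm\}.
\]
The circles $C_i=\alpha_i^+\cup\alpha_i^-$ meet one another only at $\infty$, and their union is $\{\re f=0\}\cup\{\infty\}$. In particular they miss $U$. By Lemma~\ref{lem:winding}(2), both sides of each $C_i$ have weight zero. There are thus two possibilities for $C_i$.
\begin{enumerate}
\item It does not separate $w_j$ from $U$. Then one side has no critical point, hence no root, hence none of the other arcs. So $\alpha_i^-$ can be isotoped onto $\alpha_i^+$ across that side.
\item It separates $w_j$ from $U$. Then the side containing $w_j$ contains no other critical point, and hence exactly $k$ roots.
\end{enumerate}
The sign of $\re f$ changes whenever a circle is crossed. A generic path in $\C$ from $w_j$ to $U$ therefore crosses some circle an odd number of times, and so (2) occurs. It occurs only once. Indeed, for two such circles the sides containing $w_j$ would be nested, and the larger would also contain the root lying on the boundary of the smaller. They could not both contain exactly $k$ roots.

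Thus $A^+$ and $A^-$ differ by a balanced move of order $k$. By Lemma~\ref{lem:regular}, there are paths $\gamma^\pm$ in the stratum from $f_0$ to $f$ that transport $A_0$ to $A^\pm$. Transport both markings back along $\gamma^+$. Then $A^+$ becomes $A_0$ and $A^-$ becomes $g_jA_0$, where $g_j$ is the monodromy of $\gamma^-$ followed by the reverse of $\gamma^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Let $H$ be the subgroup of $B_\kappa$ generated by $\Stab(A_0)$ and $g_1,\dots,g_p$. By Lemmas~\ref{lem:stab} and~\ref{lem:move} and the containment \eqref{eq:easy}, $H$ is finitely generated and
\[
H\le\Gamma\le B_\kappa[\psi].
\]
We show that $B_\kappa[\psi]\le H$. Since $H$ contains $\Stab(A_0)$, any $g\in B_\kappa$ satisfies
\begin{equation}\label{eq:orbit}
gA_0\in H\cdot A_0\quad\Longrightarrow\quad g\in H .
\end{equation}

We claim that the orbit $H\cdot A_0$ is closed under balanced moves. Let $A\in H\cdot A_0$, and let $A'$ differ from $A$ by a balanced move of order $k=k_j$. The $n+1$ arcs of $A\cup A'$ form a circle through $\infty$ and one root, with $k$ arcs attached at $\infty$ on one side and $n-1-k$ on the other. The two complementary regions are disks. The first contains one critical point, of order $k$, and the second contains all the others. The same description applies to $A_0\cup g_jA_0$.

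Matching the two graphs and extending over the two disks (the change-of-coordinates principle, \cite[Section 1.3]{FM}) gives $g\in B_\kappa$ with
\[
\{gA_0,\ gg_jA_0\}=\{A,A'\}
\]
as unordered pairs. Since $A\in H\cdot A_0$, \eqref{eq:orbit} shows that one of $g$ and $gg_j$ lies in $H$. As $g_j\in H$, both do. Hence $A'\in H\cdot A_0$, proving the claim.

Finally, let $g\in B_\kappa[\psi]$. The marking $A_0$ is admissible, so $gA_0$ is too. By Theorem~\ref{thm:B} we have $gA_0\sim A_0$, and the claim gives $gA_0\in H\cdot A_0$. By \eqref{eq:orbit}, $g\in H$. Therefore $H=\Gamma=B_\kappa[\psi]$. \qed

\end{document}
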